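\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newcommand{\eps}{\epsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Wss}{W^{\mathrm{ss}}}
\newcommand{\Wu}{W^{\mathrm{u}}}

\title{On the global validity of $\eps$-factorised differential equations\\ beyond polylogarithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Beyond polylogarithms, the rotation of Feynman integrals to an $\eps$-factorised basis divides by
periods and by their Wronskians, so it is only guaranteed to be regular near the point where it is
constructed. We study when it is regular globally. For families built from elliptic curves, curves
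of higher genus and K3 surfaces, with any number of scales, the rotation can be chosen free of
spurious poles on every Riemann sheet. For one-scale Calabi-Yau sectors of any dimension, we prove
that there are no spurious poles on the two real intervals adjacent to the point of maximal
unipotent monodromy. If one of these intervals ends at a conifold point, regularity on all sheets is
possible if and only if the dimension is at most two. In higher dimensions every choice of periods
gives kernels with poles of order at least two at infinitely many regular kinematic points. In
particular, the canonical form of the $l$-loop equal-mass banana family is regular in the Euclidean
region and above threshold for every $l$, and it is regular on all sheets exactly for $l\le3$.
\end{abstract}

\section{Introduction}

Precise predictions in perturbative quantum field theory rest on our ability to evaluate multi-loop
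Feynman integrals throughout their kinematic domain. The standard tool is the method of differential
equations~\cite{DE}. It is most effective when the dimensional regulator $\eps$ factorises from the
equations~\cite{Henn}, because the Laurent coefficients of the master integrals are then iterated
integrals of a fixed set of one-forms, the \emph{kernels}. In the polylogarithmic case the kernels
are algebraic. Their singularities lie on finitely many known hypersurfaces, and the same equations
can be used on every Riemann sheet.

For more complicated geometries the rotation to such a basis involves periods. After
$\eps$-factorised forms had been found for elliptic integrals~\cite{AW} and for banana
graphs~\cite{PWW}, G\"orges, Nega, Tancredi and Wagner~\cite{GNTW} proposed a general procedure. It
is based on splitting the period matrix into a \emph{semi-simple} and a \emph{unipotent} part, an
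idea that goes back to~\cite{BDDPT}. The procedure has since been extended to curves of higher
genus~\cite{DPS} and to Calabi-Yau varieties~\cite{DMNSTW}, and it has been related to leading
singularities~\cite{FMNTW}. Bree et al.~\cite{Bree} proved that every system compatible with a
filtration can be $\eps$-factorised. Having only simple poles is now commonly counted among the
defining properties of a \emph{canonical} form~\cite{DMNSTW,DMPSSS}.

All of these constructions are local. The rotation divides by periods and by Wronskians of periods,
and nothing in the construction prevents these functions from vanishing away from the expansion
point. The kernels would then have poles at points where all Feynman integrals of the family are
regular. This matters for analytic continuation, and for numerical methods that transport the
kernels along complex paths~\cite{CT}.

In this paper we turn the local statement into a global one and find where this stops being
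possible. We show that the procedure of~\cite{GNTW} is valid on all sheets for every type of
geometry considered there, and that it is valid on the real intervals adjacent to the expansion
point for one-scale Calabi-Yau sectors of any dimension. We then prove that, from dimension three
on, a threshold forces infinitely many spurious poles, whatever periods and integration constants
are used. These poles are never simple.

Zeros of periods have been studied in other contexts. Eskin, Kontsevich, M\"oller and
Zorich~\cite{EKMZ} and Daniel and Deroin~\cite{DD} related the failure of transversality between a
flat subspace and the Hodge filtration to Lyapunov exponents. For seven hypergeometric families of
threefolds, Filip~\cite{Filip} proved that the middle Wronskian has no zeros on any sheet, and Yu
and Zhang~\cite{YZ} showed that the seven arithmetic families behave differently. The continuation
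of hypergeometric mirror maps was analysed in~\cite{KR}. For threefolds, the literature on flux
vacua discusses singularities of normalised periods~\cite{BL}, as well as sequences of solutions
generated by conifold monodromy~\cite{DJL}, which are close in spirit to section~\ref{sec:odd}. Our
result for curves and K3 surfaces is a short consequence of the classical bilinear relations. The
main new results are those for Calabi-Yau sectors, which hold in every dimension and assume nothing
about arithmeticity of the monodromy group.

The paper is organised as follows. In section~\ref{sec:procedure} we describe the class of rotations
that we consider, state our results and reduce them to the zeros of certain minors.
Section~\ref{sec:curves} deals with curves and K3 surfaces, and section~\ref{sec:CY} with Calabi-Yau
sectors. We apply the results to the banana family in section~\ref{sec:banana}, explain two ways
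around the poles in section~\ref{sec:avoid} and conclude in section~\ref{sec:conclusions}.

\section{Description of the procedure and of its singularities}
\label{sec:procedure}

We consider master integrals that satisfy an integrable system $\dd\underline I=A(\underline
z,\eps)\,\underline I$. Let $S$ be the complex kinematic space without the singular loci of $A$ and
of the underlying geometry, and let $\tilde S$ be its universal cover. A pole of a kernel on $\tilde
S$ will be called \emph{spurious}.

\subsection*{Graded bases and graded rotations}

We assign a \emph{level} $p(i)\in\{0,\dots,n\}$ to each master integral and order the masters by
increasing level. A matrix $X$ has \emph{degree} $d$ if $X_{ij}=0$ unless $p(j)-p(i)=d$. We call the
starting basis \emph{graded} if
\begin{equation}
A=\sum_{r\ge0}\eps^rA_r\,,\qquad A_r\text{ has only components of degree}\le 1-r\,.
\end{equation}
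After rescaling the masters by powers of $\eps$, this is the filtration-compatible form
of~\cite{Bree}. It describes the derivative bases from which the procedure of~\cite{GNTW} starts,
with the level counting derivatives. A rotation $\underline J=R\,\underline I$ is \emph{graded} if
\begin{equation}
R=D\,Q\,,\qquad D=\mathrm{diag}\big(\eps^{-p(i)}\big)\,,\qquad Q=\sum_{r\ge0}\eps^rQ_r(\underline z)\,,
\end{equation}
where $Q_0$ is invertible and $Q_r$ has only components of degree $\le-r$. The matrices $Q$ form a
group, which maps graded connections to graded connections.

Up to an overall power of $\eps$, the rotations of the homogeneous equations in~\cite{GNTW} have
this form: their second step supplies $Q_0$, the third $D$ and the fourth the remaining $Q_r$. The
same is true of the rotations of~\cite{Bree}, and of those of~\cite{PWW} by the equivalence shown
in~\cite{DMNSTW}.

\subsection*{Overview of the results}

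At $\eps=0$ the system decomposes into coupled blocks. The types of block that appear below are
defined in sections~\ref{sec:curves} and~\ref{sec:CY}. We abbreviate maximal unipotent monodromy by
MUM.

\begin{theorem}
Let the starting basis be graded.
\begin{enumerate}
\item[A.] Suppose that each coupled block has a single level, or is of curve type, or is of K3 type.
Then there is a graded rotation to $\eps$-form such that the rotation, its inverse and all kernels
are holomorphic on the whole of $\tilde S$. This holds for any number of scales and includes the
subsectors.
\item[B.] For a one-scale Calabi-Yau block of any dimension $n$, the $\eps$-form built from the
Frobenius basis at a MUM point has no spurious poles on the two real intervals adjacent to that
point.
\item[C.] If one of these intervals ends at a conifold point and $n\ge3$, then every graded rotation
to $\eps$-form has kernels with poles of order at least two above infinitely many points of $S$.
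\end{enumerate}
\end{theorem}

Parts B and C concern the homogeneous equations of the block. Calabi-Yau blocks with $n\le2$ are
covered by part A, so the bound on $n$ in part C is sharp.

To prove the theorem we first locate the spurious poles. A \emph{period matrix} $W$ is an invertible
solution of $\dd W=A_0W$ on $\tilde S$. For $k=1,\dots,n$, let $\tau_k$ be the determinant of the
upper left square block of $W$ whose rows are those of level less than $k$. Wherever all $\tau_k$
are non-zero there is a unique splitting
\begin{equation}
W=\Wss\,\Wu\,,
\end{equation}
with $\Wss$ block lower triangular and $\Wu-1$ strictly block upper triangular.

\begin{lemma}\label{lem:minors}
Near a point where no $\tau_k$ vanishes there is a graded rotation to $\eps$-form with
$Q_0=(\Wss)^{-1}$, and every graded rotation to $\eps$-form arises in this way from some $W$. The
rotation, its inverse and the kernels continue holomorphically along every path on which no $\tau_k$
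vanishes. At every zero of a $\tau_k$, some kernel has a pole of order at least two.
\end{lemma}

The existence statement is due to~\cite{GNTW,Bree}. We go through its steps because we have to keep
track of singularities.

\subsubsection*{Step 1: Rotation by the semi-simple part}

Write $\tilde A=(QA+\dd Q)Q^{-1}$. Conjugation by $D$ multiplies a matrix of degree $d$ by $\eps^d$.
Hence $DQ$ leads to an $\eps$-form exactly if each $\tilde A_r$ has pure degree $1-r$, and the
kernels are then the entries of $\sum_r\tilde A_r$.

For $Q_0=(\Wss)^{-1}$ we find $\tilde A_0=\dd\Wu(\Wu)^{-1}$. This has only components of degree
$\ge1$, and only components of degree $\le1$ because $\tilde A$ is graded, so it has the required
form. Conversely, suppose that $\tilde A_0$ has degree one, and let $X$ solve $\dd X=\tilde A_0X$
with $X=1$ at some point. Then $X-1$ is strictly block upper triangular, and $W=Q_0^{-1}X$ is a
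period matrix with $\Wss=Q_0^{-1}$.

\subsubsection*{Step 2: Removal of the remaining terms}

Let $r\ge1$ be the lowest order in $\eps$ at which an unwanted term remains. Let $Y$ be the
component of $\tilde A_r$ of lowest degree $d$, so that $d\le-r$. In the integrability condition
\begin{equation}
\dd\tilde A_r=\tilde A_0\wedge\tilde A_r+\tilde A_r\wedge\tilde A_0+\sum_{0<a<r}\tilde A_a\wedge\tilde A_{r-a}\,,
\end{equation}
the first two terms on the right have degrees $\ge d+1$, and the sum has degree $2-r>d$. Therefore
$Y$ is closed, and $Y=\dd\phi$ with $\phi$ of degree $d$. The rotation $1-\eps^r\phi$ removes $Y$.
Otherwise it only changes the component of degree $d+1$ at order $r$, and higher orders. Since $1\le
r\le-d\le n$, the process terminates.

Every graded $Q$ with $Q_0=1$ is a product of factors $1-\eps^r\phi$ applied in this order, and
later factors do not change the component $(r,d)$. The equations $\dd\phi=Y$ are therefore also
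necessary. This step consists only of integrations and polynomial operations, so it creates no
singularities. This proves the first two statements of the lemma.

\subsubsection*{Step 3: The order of the poles}

The matrix $\Wu$ is meromorphic on $\tilde S$. The degree-one part of $\dd\Wu=\tilde A_0\Wu$ shows
that the entries of $\tilde A_0$ are differentials of entries of $\Wu$. Any pole of these kernels
thus has order at least two.

If $\tilde A_0$ is holomorphic near some point, then so is the solution $\Wu$ of this equation. In
that case $\Wss=W(\Wu)^{-1}$ is holomorphic, invertible and block lower triangular. The minor
$\tau_k$ is the product of the determinants of its first $k$ diagonal blocks, and so cannot vanish.
This completes the proof of lemma~\ref{lem:minors}.

\section{Application to curves and K3 surfaces}
\label{sec:curves}

\subsection{The two-loop sunrise}

The equal-mass sunrise shows the mechanism in its simplest form. The starting basis of~\cite{GNTW}
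consists of the tadpole, the corner integral and the integral with one dot, and it is graded with
levels $(0,0,1)$. The only minor is the holomorphic period $\varpi_0$. On any sheet, $\varpi_0$ is
proportional to the integral of the holomorphic differential over a non-trivial cycle of a smooth
elliptic curve, so it never vanishes. The choice of period matters here, since a complex linear
combination of the two periods can have zeros.

\subsection{General families}

Suppose that $A_0$ is block triangular with respect to a partition of the masters into coupled
blocks. We choose $W$ with the same triangular structure and give its columns the same labels, block
and level, as its rows. Each $\tau_k$ is then a product of minors of the period matrices of the
individual blocks. The off-diagonal entries, such as integrals of the third kind and contributions
from subsectors, drop out. It is therefore enough to treat one block at a time.

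A block with a \emph{single level}, for example a polylogarithmic one, contributes either $1$ or its
full determinant, which is non-zero. In the other two cases we assume that the block is, up to a
nowhere vanishing overall factor, the Gauss-Manin system of a real polarised variation of Hodge
structure, and that consecutive levels give the Hodge filtration.

\paragraph{Curve type.} The weight is one, and the lower level consists of the $h$ holomorphic
differentials. For the first $h$ columns we take the $a$-cycles of a real symplectic basis. If the
minor vanished, some non-zero holomorphic differential $\omega$ would have vanishing $a$-periods.
This contradicts Riemann's inequality
\begin{equation}
i\sum_{j=1}^h\Big(\oint_{a_j}\omega\oint_{b_j}\bar\omega-\oint_{b_j}\omega\oint_{a_j}\bar\omega\Big)>0\,.
\end{equation}

\paragraph{K3 type.} The weight is two, with Hodge numbers $(1,h,1)$ and $h\ge1$. The lowest level
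is the holomorphic form $\Omega$, and the two lowest levels span $\Omega^\perp$. The real and
imaginary parts of $\Omega$ span a positive plane whose orthogonal complement is negative definite.
For the first column we take a real class $\gamma\ne0$ with $(\gamma,\gamma)=0$, and we let the next
$h$ columns complete it to a basis of $\gamma^\perp$.

The first minor is $(\gamma,\Omega)$. It cannot vanish, because $\gamma$ would then lie in a
negative definite space. The second minor vanishes only if a non-zero class in $\Omega^\perp$ is
orthogonal to $\gamma^\perp$. This again means $(\gamma,\Omega)=0$.

\medskip
Both arguments hold at every point of $\tilde S$. Since $\tilde S$ is simply connected,
lemma~\ref{lem:minors} proves part A. In particular, the new functions introduced in Step 2 are
holomorphic on all sheets.

\section{Cases beyond K3 surfaces}
\label{sec:CY}

We call a one-scale block a \emph{Calabi-Yau block of dimension $n$} if at $\eps=0$ it is the
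companion system of an irreducible operator $\mathcal L$ of order $n+1$ with coefficients in
$\mathbb R(z)$, with the following properties. We write $\theta=z\,\dd/\dd z$.
\begin{enumerate}
\item The point $z=0$ is a MUM point. The Frobenius basis is
\begin{equation}
\varpi_k=\sum_{j=0}^k\Sigma_j(z)\frac{\log^{k-j}z}{(k-j)!}\,,\qquad k=0,\dots,n\,,
\end{equation}
with $\Sigma_j$ holomorphic, real and normalised by $\Sigma_j(0)=\delta_{j0}$.
\item The solutions are the periods of a class $\Omega$ in a real polarised variation of Hodge
structure of weight $n$ on $S$. The master of level $p$ corresponds to $\theta^p\Omega$, and
$\Omega,\dots,\theta^p\Omega$ span $F^{n-p}$.
\end{enumerate}
By the Hodge-Riemann relations there is a flat Hermitian form $H$ for which the $n+1$ Hodge lines
are orthogonal and have alternating signs. A lower triangular change of the starting basis
multiplies the minors by non-zero factors and does not affect what follows.

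For a $k$-dimensional space $U$ of solutions with basis $f_1,\dots,f_k$, let
$\tau(z;U)=\det(\theta^pf_j)_{0\le p<k}$ be its Wronskian. It is linear in the Pl\"ucker vector
$f_1\wedge\dots\wedge f_k$. A choice of $W$ determines a flag of such spaces, and the minors are
their Wronskians. The Frobenius basis gives
\begin{equation}
V_k=\langle\varpi_0,\dots,\varpi_{k-1}\rangle\,,\qquad\tau_k=\tau(z;V_k)\,,\qquad
\tau_1=\varpi_0\,,\qquad\tau_2=\varpi_0\theta\varpi_1-\varpi_1\theta\varpi_0\,.
\end{equation}
The monodromy around $z=0$ is $T=e^{2\pi i\mathcal N}$, with $\mathcal N\varpi_k=\varpi_{k-1}$. We
will repeatedly use that, for every $U$ of dimension $k$,
\begin{equation}\label{eq:limit}
e^{t\mathcal N}U\longrightarrow V_k\qquad\text{as }|t|\to\infty\,.
\end{equation}
Indeed, the Pl\"ucker vector of $e^{t\mathcal N}U$ is a polynomial in $t$. Its leading coefficient
describes an $\mathcal N$-invariant space of dimension $k$, and $V_k$ is the only such space.

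\subsection{Regularity on the real intervals}
\label{sec:real}

Let $(0,z_c)$ be an interval without singular points of $\mathcal L$, where $z_c=\infty$ is allowed.
The negative interval is treated by replacing $z$ with $-z$.

We first construct a convenient frame. Let $H(z)$ be the matrix of $H$ in the basis
$\theta^p\Omega$. Since $\mathcal L$ is real, $\overline{H(\bar z)}$ is another flat Hermitian form.
By irreducibility it is proportional to $H$, and comparing $H(\Omega,\Omega)$ on the real axis shows
that the two are equal. Hence $H(z)$ is real for real $z$. The Gram-Schmidt process then gives real
combinations $e_p$ of $\Omega,\dots,\theta^p\Omega$ which span the Hodge lines and, after fixing the
overall sign of $H$, satisfy $H(e_p,e_q)=(-1)^p\delta_{pq}$.

Write $\dd e_p/\dd z=\sum_qM_{pq}e_q$. By construction $M_{pq}=0$ for $q>p+1$, and $M_{p,p+1}\ne0$.
Flatness of $H$ gives $(-1)^qM_{pq}+(-1)^pM_{qp}=0$. After adjusting the signs of the $e_p$ we
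obtain
\begin{equation}\label{eq:jacobi}
M=\begin{pmatrix}0&b_1&&\\ b_1&0&\ddots&\\ &\ddots&\ddots&b_n\\ &&b_n&0\end{pmatrix},\qquad b_p(z)>0\,.
\end{equation}
For a solution $f$, let $v(f)=(v_0,\dots,v_n)^T$ be the corresponding periods of $e_0,\dots,e_n$.
They satisfy $\dd v/\dd z=Mv$.

Such equations preserve total positivity, a classical fact~\cite{Karlin} that we now recall. The
Pl\"ucker coordinates of a real $k$-dimensional space $U$ are the $k\times k$ minors of the vectors
$v(f_j)$. They obey a linear system in which one row index moves to an empty neighbouring position,
with coefficient $b_p>0$. Any two sets of $k$ indices are connected by such moves. By Picard
iteration, coordinates that are non-negative and not all zero at one point are strictly positive at
all later points.

We call $U$ \emph{positive} at $z$ if its coordinates are non-zero and of one sign. We call it
\emph{alternating} if it becomes positive under $v_p\mapsto(-1)^pv_p$. This map sends $M$ to $-M$,
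so the alternating property propagates backwards in $z$. We need three consequences.
\begin{enumerate}
\item[(i)] A space spanned by coordinate vectors at $z_1$ is positive for $z>z_1$ and alternating
for $z<z_1$.
\item[(ii)] A limit of such spaces as $z_1\to0$ is positive on the whole interval, and a limit as
$z_1\to z_c$ is alternating on the whole interval. The weak inequalities hold at every point by
continuity, and propagation makes them strict.
\item[(iii)] A positive space of dimension $k$ and an alternating space of dimension $n+1-k$
intersect only in zero. All terms in the Laplace expansion of their joint determinant have the same
sign.
\end{enumerate}

Let $U_k(z_1)$ be the space of solutions that vanish at $z_1$ together with their first $n-k$
derivatives. It is the coordinate space $v_0=\dots=v_{n-k}=0$ at $z_1$. The Frobenius period matrix
has the form $\Phi(z)e^{\mathcal N\log z}$, with $\Phi$ holomorphic and $\Phi(0)=1$. The Pl\"ucker
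vector of $U_k(z_1)$ in the Frobenius basis is therefore that of $e^{-\mathcal N\log z_1}U$ for a
fixed $U$, up to terms of order $z_1$ times a power of $\log z_1$. By eq.~\eqref{eq:limit},
$U_k(z_1)\to V_k$ as $z_1\to0$.

By (ii), every $V_k$ is positive on $(0,z_c)$. Its first Pl\"ucker coordinate is a non-zero multiple
of $\tau_k$, so no $\tau_k$ vanishes there. With lemma~\ref{lem:minors} this proves part B.

\subsection{The behaviour at the threshold}

From now on we assume that $z_c$ is a \emph{conifold point}. Set $u=1-z/z_c$ and $\nu=(n-1)/2$. The
assumption means that $\mathcal L$ has $n$ solutions that are holomorphic at $u=0$, with exponents
$0,\dots,n-1$, and a further solution
\begin{equation}\label{eq:conifold}
g=\begin{cases}u^\nu\chi(u)\log u+\text{holomorphic}\,,&n\text{ odd},\\ u^\nu\chi(u)\,,&n\text{ even},\end{cases}
\end{equation}
where $\chi$ is holomorphic and $\chi(0)\ne0$. We denote the local monodromy by $\sigma$. For even
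$n$ it is the reflection that fixes the holomorphic solutions and sends $g$ to $-g$.

\begin{lemma}\label{lem:threshold}
For $n\ge2$ we have $\tau_1(z_c)\ne0$, and for $n\ge4$ also $\tau_2(z_c)\ne0$. If $n$ is even, then
$\sigma\varpi_0\ne\varpi_0$, $g\notin V_n$, and $g$ has no zero on $(0,z_c)$.
\end{lemma}

\begin{proof}
For $\nu>0$ all solutions have a limit at $z_c$, and $U_n(z_1)$ tends to the hyperplane $f(z_c)=0$
as $z_1\to z_c$. This hyperplane is alternating by (ii). By (iii) it does not contain $\varpi_0$.
For $\nu>1$ the first derivatives also have limits, and $U_{n-1}(z_1)$ tends to the space
$f(z_c)=f'(z_c)=0$. By (iii) this space meets $V_2$ only in zero, which means $\tau_2(z_c)\ne0$.

Now let $n$ be even. A polarised variation of Hodge structure on a punctured disc with trivial
monodromy extends across the puncture~\cite{Schmid}. We apply this in the coordinate $\sqrt u$. The
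Hodge lines, and with them the real unit vectors $e_p$, have limits at $z_c$. These limits form a
basis, and $\sigma$ preserves each limiting Hodge line. Thus $\sigma$ is diagonal in the coordinates
$v_p(f)(z_c)$, and its eigenvector $g$ is a coordinate vector at $z_c$.

By (ii), the line spanned by $g$ is alternating. In particular $v_0(g)$ has no zero, and $g\notin
V_n$ by (iii). The coordinates of $\varpi_0$ have a common sign, and by eq.~\eqref{eq:jacobi} they
increase in modulus. All of them are therefore non-zero at $z_c$, so $\sigma$ does not fix
$\varpi_0$.
\end{proof}

Let $Z\subset S$ be the set of points above which some $\tau_k$ of the Frobenius basis vanishes on
some sheet. We now show that $Z$ is infinite for $n\ge3$. The mechanism depends on the parity of
$n$.

\subsection{Odd dimension}
\label{sec:odd}

Here $\nu\ge1$ is an integer. We first need a branch of $\varpi_0$ that is non-zero at $z_c$ and
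contains the logarithm in eq.~\eqref{eq:conifold}. By irreducibility, some branch $f$ contains the
logarithm. Both the value of $T^jf$ at $z_c$ and the coefficient of its logarithm are polynomials in
$j$. The first polynomial is non-zero by eq.~\eqref{eq:limit} and lemma~\ref{lem:threshold}, and the
second is non-zero at $j=0$. So $T^jf$ has both properties for large $j$.

After $m$ turns around $z_c$, this branch takes the form
\begin{equation}\label{eq:lambert}
\alpha(u)+\beta(u)\,u^\nu\,(\log u+2\pi im)\,,\qquad\alpha(0)\,\beta(0)\ne0\,,
\end{equation}
with $\alpha$ and $\beta$ holomorphic. Choose $\lambda_m$ with $\lambda_m^\nu=-\alpha(0)/(2\pi
im\beta(0))$, and set $u=\lambda_mw$. Uniformly for $w$ in a small disc around $1$, the
expression~\eqref{eq:lambert} divided by $\alpha(0)$ equals
\begin{equation}
1-w^\nu+\mathcal O\big(m^{-1/\nu}\big)+\mathcal O\Big(\frac{\log m}{m}\Big)\,.
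\end{equation}
By Rouch\'e's theorem, for every large $m$ there is a simple zero at
\begin{equation}\label{eq:zeros}
u_m=\lambda_m\Big[1+\mathcal O\big(m^{-1/\nu}\big)+\mathcal O\Big(\frac{\log m}{m}\Big)\Big]\,.
\end{equation}
These points are non-zero and tend to zero, so $Z$ is infinite. The argument needs $\nu>0$, which is
why it does not apply to elliptic curves.

\subsection{Even dimension}
\label{sec:even}

Now $n\ge4$ and $\nu\ge3/2$. There are only two sheets near $z_c$, and we use a sign change instead.
By lemma~\ref{lem:threshold} we can normalise $g$ such that $\sigma\varpi_0=\varpi_0-2g$, and $g$ is
then real on $(0,z_c)$. There is a real constant $c$ for which $\psi=\varpi_1-c\,\varpi_0$ is
holomorphic at $z_c$. After one turn around $z_c$, the first two minors become the real functions
\begin{equation}
\tilde\tau_1=\varpi_0-2g\,,\qquad\tilde\tau_2=\tilde\tau_1\,\theta\psi-\psi\,\theta\tilde\tau_1\,.
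\end{equation}

On the first sheet, $\tau_1\tau_2$ tends to $1$ as $z\to0$ and has no zero on $(0,z_c]$, by part B
and lemma~\ref{lem:threshold}. Since $\nu>1$, both $g$ and $\theta g$ vanish at $z_c$, so the two
sheets agree there. Hence $\tilde\tau_1\tilde\tau_2$ is positive near $z_c$.

For $z\to0$ we have $\psi=\log z+\mathcal O(1)$ and $\theta\psi\to1$. Because $g\notin V_n$, we also
have $\tilde\tau_1\sim\kappa\log^nz$ and $\theta\tilde\tau_1\sim n\kappa\log^{n-1}z$ with
$\kappa\ne0$. It follows that
\begin{equation}
\lim_{z\to0}\frac{\tilde\tau_2}{\tilde\tau_1}=1-n<0\,.
\end{equation}
The product $\tilde\tau_1\tilde\tau_2$ changes sign, so there are $z_*\in(0,z_c)$ and $k\in\{1,2\}$
with $\tau(z_*;\sigma V_k)=0$. For K3 surfaces this argument fails as it should: there $\nu=1/2$, so
$\tau_2$ diverges at $z_c$ and has opposite signs on the two sheets.

To see that $Z$ is infinite, suppose that it is finite. The spaces $\sigma T^m\sigma V_k$ are
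analytic continuations of $V_k$, and they tend to $\sigma V_k$ by eq.~\eqref{eq:limit}. By Hurwitz's
theorem their Wronskians have zeros that tend to $z_*$. These zeros lie in $Z$, so they equal $z_*$
for large $m$. The quantity $\tau(z_*;\sigma T^m\sigma V_k)$ is a polynomial in $m$, and so it
vanishes identically. At $m=0$ we obtain $\tau(z_*;V_k)=0$, which contradicts part B.

\subsection{Other choices of periods}

Finally, let $U_1\subset\dots\subset U_n$ be any flag of solutions, real or complex. Let $Z'\subset
S$ be the set of points above which one of its Wronskians vanishes on some sheet, and suppose that
$Z'$ is finite. For each monodromy transformation $\gamma$, eq.~\eqref{eq:limit} gives $\gamma
T^mU_k\to\gamma V_k$. The Wronskian of $\gamma V_k$ is not identically zero. By Hurwitz's theorem,
each of its zeros is a limit of points of $Z'$ and hence belongs to $Z'$. This gives $Z\subset Z'$,
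which is impossible because $Z$ is infinite.

By lemma~\ref{lem:minors}, every graded rotation to $\eps$-form comes from such a flag, and every
zero produces a pole of order at least two. This proves part C.

\section{Application to the banana family}
\label{sec:banana}

\subsection{Equal masses}

We consider the $l$-loop banana graph in $d=2-2\eps$ dimensions, with $N=l+1$ propagators of unit
mass and $z=1/s$, where $s=p^2$. After removing a factor of $z$, the holomorphic period is
\begin{equation}
\varpi_0=\sum_{k\ge0}a_kz^k\,,\qquad a_k=\sum_{k_1+\dots+k_N=k}\binom{k}{k_1,\dots,k_N}^2\,.
\end{equation}
We use the following known facts.
\begin{itemize}
\item The series $\varpi_0$ is annihilated by a real operator of order $l$ with a MUM point at
$z=0$. Its other finite singular points are $z=(N-2j)^{-2}$ with $0\le j<N/2$~\cite{BFKNS,PWW}.
\item This operator is irreducible~\cite{MV}. It is the Picard-Fuchs operator of the holomorphic
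form of a family of Calabi-Yau varieties of dimension $n=l-1$~\cite{BFKNS,BDFKN}.
\item Its leading coefficient has a simple zero at the threshold $z_c=N^{-2}$. In monic form, the
coefficient of the $(l-1)$-th derivative has residue $l/2$ there~\cite{BFKNS,PWW}.
\item For $\eps\ne0$, the coefficient of the $j$-th derivative has degree at most $l-j$ in $\eps$,
and the inhomogeneous term is proportional to $\eps^l$ times the tadpole~\cite{PWW,DMNSTW}.
\end{itemize}
The first two facts say that we have a Calabi-Yau block. By the last one, the derivative basis is
graded, with the tadpole at level zero. By the third, the residue of the companion system at $z_c$
has rank one and non-zero eigenvalue $-l/2$. There are thus $l-1$ holomorphic solutions, with
exponents $0,\dots,l-2$, and one solution whose $(l-1)$-th derivative behaves as $u^{-l/2}$. This is
a conifold point with $\nu=l/2-1$. The theorem now gives the following.

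\begin{corollary}
For every $l\ge2$, the canonical form of the equal-mass banana family, built from the Frobenius
basis at $s=\infty$, is regular for $s<0$ and for $s>(l+1)^2$. For $l\le3$ it has no spurious poles
on any sheet. For $l\ge4$ it has spurious poles of order at least two at infinitely many values of
$s$, and so does every other $\eps$-form reached by a graded rotation.
\end{corollary}

We can say where the poles are. Richmond and Shallit~\cite{RS} proved that $a_k\sim N^{2k}K_l\,k^{-l/2}$,
with $K_l=N^{N/2}(4\pi)^{-l/2}$. Since $z_c$ is the only singularity on the circle of convergence,
comparison with $\mathrm{Li}_{l/2}(z/z_c)$ fixes the leading singular term of $\varpi_0$. It is
\begin{equation}\label{eq:sing}
\frac{(-1)^{\nu+1}K_l}{\nu!}\,u^\nu\log u\quad(l\text{ even})\,,\qquad\qquad
\Gamma(-\nu)\,K_l\,u^\nu\quad(l\text{ odd})\,.
\end{equation}

\paragraph{Even loop orders.} For $l\ge4$, eq.~\eqref{eq:zeros} applies to $\varpi_0$ itself. At
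four loops, after $m\gg1$ turns around the threshold, $\varpi_0$ has a simple zero at
\begin{equation}
1-25z_m=\frac{8\pi i\,\varpi_0(1/25)}{5^{5/2}\,m}\Big[1+\mathcal O\Big(\frac{\log m}{m}\Big)\Big]\,.
\end{equation}
A non-zero combination $\varpi_1-c\,\varpi_0$ is holomorphic at $z_c$, so it does not vanish at
$z_m$ for large $m$. The kernel $\dd(\varpi_1/\varpi_0)$, which is the differential of the mirror
map, therefore has a double pole at each of these points.

\paragraph{Odd loop orders.} For $l\ge5$, section~\ref{sec:even} gives a pole at a real value
$s>(l+1)^2$ after a single turn around the threshold. This turn can be made by crossing the real
axis once, just below the threshold, where the banana integral is analytic. It leads from $s+i0$ to
$s-i0$ without leaving the physical sheet of the integral. The pole is thus already met when the
canonical basis is carried from one side of the physical cut to the other.

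By lemma~\ref{lem:threshold} and eq.~\eqref{eq:sing}, $g$ has the sign of $\Gamma(-\nu)$ on the
whole interval. For $l=5,9,\dots$ it is positive and grows without bound as $z\to0$, so the period
$\varpi_0-2g$ itself vanishes. For $l=7,11,\dots$ it is negative, so this period stays positive and
the Wronskian $\tilde\tau_2$ vanishes instead.

\subsection{Independent masses}

The poles are not an effect of setting the masses equal. Let $l\ge4$, $z_i=m_i^2/s$ and
$\theta_i=z_i\partial_{z_i}$. The two lowest levels of the Calabi-Yau block are spanned by $\Omega$
and the $N$ classes $\theta_i\Omega$. The corresponding Frobenius periods are $\varpi_0$ and
$\varpi^{(i)}=\varpi_0\log z_i+\dots$, and permutations of the masses permute the
$\varpi^{(i)}$~\cite{BFKNS}.

On the line $z_1=\dots=z_N=z$, the periods $\varpi_0$ and $\varpi^{(i)}$ reduce to the equal-mass
$\varpi_0$ and $\varpi_1$, and $\sum_i\theta_i$ reduces to $\theta$. The differences
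$\varpi^{(i)}-\varpi^{(j)}$ vanish along the line. In a basis of sums and differences, the matrix
that defines $\tau_2$ is therefore block triangular, with the equal-mass $2\times2$ Wronskian matrix
as a diagonal block. This persists under continuation along the line.

In sections~\ref{sec:odd} and~\ref{sec:even} we found infinitely many points at which the equal-mass
$\tau_1\tau_2$ vanishes. The multi-scale product $\tau_1\tau_2$ vanishes at these points as well.
The algebraic classes $\Omega$ and $\theta_i\Omega$ are independent near $z=0$, and hence at all but
finitely many points of the line. Step 3 of section~\ref{sec:procedure} uses only the system at
$\eps=0$, so it applies at the remaining points. For every $l\ge4$, a graded rotation built from the
Frobenius basis thus has spurious poles also for independent masses.

\section{Avoiding the spurious poles}
\label{sec:avoid}

Part C excludes one graded rotation that is regular everywhere. For a single scale, or along a curve
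in kinematic space, there are two simple ways around it.

\paragraph{Two bases.} The zeros of the minors of one period matrix form a countable subset of
$\tilde S$. At each of these points, the period matrices with a vanishing minor form a proper
algebraic subset of all period matrices. A generic second choice avoids all of these subsets. Two
$\eps$-factorised bases therefore always cover $\tilde S$, and in the situation of part C two are
needed.

\paragraph{A redundant basis.} Collect the integrals $\eps^aI_j$ with $0\le a\le n-p(j)$ into a
vector $\underline K$. Since $A$ is graded, the differential of each entry contains only terms
$\eps^bI_j$ with $b\le n-p(j)+1$. Hence $\dd\underline K=(C_0+\eps C_1)\underline K$, where $C_0$
and $C_1$ are independent of $\eps$ and holomorphic on $\tilde S$. On a curve there is no
integrability condition, so $\dd X=C_0X$ has an invertible solution on $\tilde S$. Rotating by this
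full period matrix, as in~\cite{Frellesvig}, gives
\begin{equation}
\dd\big(X^{-1}\underline K\big)=\eps\,X^{-1}C_1X\,\big(X^{-1}\underline K\big)\,.
\end{equation}
These kernels have no spurious poles for any geometry. The price is a larger system, and in general
the kernels contain logarithms at the MUM point.

\section{Conclusions and outlook}
\label{sec:conclusions}

We have studied the domain of validity of the $\eps$-factorised differential equations obtained by
splitting the period matrix. Their spurious poles are exactly the zeros of the leading block minors
of that matrix. For curves and K3 surfaces the bilinear relations exclude such zeros on all sheets.
For one-scale Calabi-Yau sectors the same relations make transport along the real axis totally
positive, which excludes zeros on the intervals next to the MUM point. From dimension three on, a
conifold point at the end of such an interval forces infinitely many zeros on other sheets. The
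simple-pole property of canonical forms is then only a local property, and for the banana family
this happens from four loops on.

Our results have three limitations. We have assumed a graded starting basis and have not discussed
how to find one. Part C covers graded rotations, which include the constructions
of~\cite{GNTW,PWW,DMNSTW,Bree}, but it says nothing about rotations with a more general dependence
on $\eps$. Finally, for $l\ge4$ we have not determined whether the banana kernels are regular
between $s=0$ and the threshold, or throughout the upper half-plane. It would also be interesting to
know whether the conifold assumption can be dropped, that is, whether symmetric powers of elliptic
operators are the only Calabi-Yau operators whose canonical form is regular on all sheets.

\begin{thebibliography}{99}
\bibitem{DE} A.~V.~Kotikov, Phys.\ Lett.\ B 254 (1991) 158; E.~Remiddi, Nuovo Cim.\ A 110 (1997) 1435; T.~Gehrmann and E.~Remiddi, Nucl.\ Phys.\ B 580 (2000) 485.
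\bibitem{Henn} J.~M.~Henn, \emph{Multiloop integrals in dimensional regularization made simple}, Phys.\ Rev.\ Lett.\ 110 (2013) 251601.
\bibitem{AW} L.~Adams and S.~Weinzierl, \emph{The $\varepsilon$-form of the differential equations for Feynman integrals in the elliptic case}, Phys.\ Lett.\ B 781 (2018) 270.
\bibitem{PWW} S.~P\"ogel, X.~Wang and S.~Weinzierl, \emph{Bananas of equal mass: any loop, any order in the dimensional regularisation parameter}, JHEP 04 (2023) 117 [2212.08908].
\bibitem{GNTW} L.~G\"orges, C.~Nega, L.~Tancredi and F.~J.~Wagner, \emph{On a procedure to derive $\eps$-factorised differential equations beyond polylogarithms}, JHEP 07 (2023) 206 [2305.14090].
\bibitem{BDDPT} J.~Broedel, C.~Duhr, F.~Dulat, B.~Penante and L.~Tancredi, \emph{Elliptic Feynman integrals and pure functions}, JHEP 01 (2019) 023.
\bibitem{DPS} C.~Duhr, F.~Porkert and S.~F.~Stawinski, \emph{Canonical differential equations beyond genus one}, arXiv:2412.02300.
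\bibitem{DMNSTW} C.~Duhr, S.~Maggio, C.~Nega, B.~Sauer, L.~Tancredi and F.~J.~Wagner, \emph{Aspects of canonical differential equations for Calabi-Yau geometries and beyond}, JHEP 06 (2025) 128 [2503.20655].
\bibitem{FMNTW} F.~Forner, C.~C.~Mella, C.~Nega, L.~Tancredi and F.~J.~Wagner, \emph{Integrand analysis, leading singularities and canonical bases beyond polylogarithms}, arXiv:2604.25270.
\bibitem{Bree} I.~Bree et al.\ ($\varepsilon$-collaboration), \emph{New algorithms for Feynman integral reduction and $\varepsilon$-factorised differential equations}, arXiv:2511.15381.
\bibitem{DMPSSS} C.~Duhr, S.~Maggio, F.~Porkert, C.~Semper, Y.~Sohnle and S.~F.~Stawinski, \emph{Intersection theory and canonical differential equations}, arXiv:2602.02037.
\bibitem{CT} M.~Czakon and L.~Tancredi, \emph{Solution of canonical differential equations for integrals on arbitrary geometries}, arXiv:2606.30354.
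\bibitem{EKMZ} A.~Eskin, M.~Kontsevich, M.~M\"oller and A.~Zorich, \emph{Lower bounds for Lyapunov exponents of flat bundles on curves}, arXiv:1609.01170.
\bibitem{DD} J.~Daniel and B.~Deroin, \emph{Lyapunov exponents of the Brownian motion on a K\"ahler manifold}, arXiv:1702.02551.
\bibitem{Filip} S.~Filip, \emph{Uniformization of some weight 3 variations of Hodge structure, Anosov representations, and Lyapunov exponents}, arXiv:2110.07533.
\bibitem{YZ} F.~Yu and J.~Zhang, \emph{Lyapunov spectrum, Harder--Narasimhan filtration and thin monodromy}, arXiv:2611.06388.
\bibitem{KR} C.~Krattenthaler and T.~Rivoal, \emph{Analytic properties of mirror maps}, arXiv:1102.5375.
\bibitem{BL} P.~Balavoine and S.~L\"ust, \emph{Flux vacua, asymptotic periods, and relatively Anosov representations}, arXiv:2610.27077.
\bibitem{DJL} U.~H.~Danielsson, N.~Johansson and M.~Larfors, \emph{The world next door: results in landscape topography}, JHEP 03 (2007) 080.
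\bibitem{Karlin} S.~Karlin, \emph{Total Positivity}, vol.~I, Stanford University Press (1968).
\bibitem{Schmid} W.~Schmid, \emph{Variation of Hodge structure: the singularities of the period mapping}, Invent.\ Math.\ 22 (1973) 211, section 4.
\bibitem{BFKNS} K.~B\"onisch, F.~Fischbach, A.~Klemm, C.~Nega and R.~Safari, \emph{Analytic structure of all loop banana integrals}, JHEP 05 (2021) 066 [2008.10574].
\bibitem{MV} H.~Maennel and P.~Vanhove, \emph{Equal-mass sunset integrals and genus-zero local Gromov--Witten theory of Calabi--Yau $n$-folds}, arXiv:2610.10828, proposition 15.2.
\bibitem{BDFKN} K.~B\"onisch, C.~Duhr, F.~Fischbach, A.~Klemm and C.~Nega, \emph{Feynman integrals in dimensional regularization and extensions of Calabi-Yau motives}, arXiv:2108.05310.
\bibitem{RS} L.~B.~Richmond and J.~Shallit, \emph{Counting abelian squares}, Electron.\ J.\ Combin.\ 16 (2009) R72.
\bibitem{Frellesvig} H.~Frellesvig, \emph{On epsilon factorized differential equations for elliptic Feynman integrals}, JHEP 03 (2022) 079 [2110.07968].
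\end{thebibliography}

\end{document}
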